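\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\pp}{\mathsf p}
\newcommand{\KK}{\mathsf K}
\newcommand{\cK}{\mathcal K}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Uniform expansion for the stochastic six-vertex model]
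{A uniform Tracy--Widom expansion for the stochastic six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the height function of the stochastic six-vertex model in the quadrant. Borodin, Corwin
and Gorin showed that its one-point fluctuations converge weakly to the GUE Tracy--Widom law. We
prove a local limit theorem with the optimal rate, and an asymptotic expansion to all orders in
total variation. The error bounds depend on the weights and on the observation point only through
one explicit quantity, and the normalized height function has a Tracy--Widom limit if and only if
this quantity diverges. In particular, the asymmetry may vanish at any rate slower than the one
that leads to the KPZ equation. The expansion also holds for ASEP, where it confirms the finite time
correction computed by Ferrari and Frings (2011).
\end{abstract}

\maketitle
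\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is about the accuracy, and the range of validity, of the Tracy--Widom approximation for
the stochastic six--vertex model of \cite{GwaSpohn}, \cite{BCG}.

A configuration of the model is a family of up--right paths on $\Z_{>0}\times\Z_{>0}$ which may
share vertices but not edges. One path enters each vertex of the bottom row from below, and no path
enters through the left boundary. Given $0<b_2<b_1<1$, a random configuration is built by visiting
the vertices $(x,y)$ in order of increasing $x+y$. If zero or two paths arrive at a vertex, there is
nothing to choose. A lone path arriving from below continues upward with probability $b_1$ and
otherwise turns right. A lone path arriving from the left continues to the right with probability
$b_2$ and otherwise turns up. All choices are independent. The \emph{height function} $H=H(x,y)$ is
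the number of paths which leave one of the vertices $(1,y),\dots,(x,y)$ in the upward direction.

Set
$$
 \tau=\frac{b_2}{b_1},\qquad \kappa=\frac{1-b_1}{1-b_2}.
$$
Throughout the paper $x$ and $y$ are positive integers in the \emph{liquid region}
$\kappa<x/y<\kappa^{-1}$, and
$$
 \HH=\frac{(\sqrt x-\sqrt{\kappa y})^2}{1-\kappa},\qquad
 \sigma=\frac{(\kappa xy)^{1/6}}{1-\kappa}
 \Bigl(1-\sqrt{\kappa x/y}\Bigr)^{2/3}\Bigl(1-\sqrt{\kappa y/x}\Bigr)^{2/3}.
$$
Let $F(s)=\det(1-K_0)_{L^2(s,\infty)}$ be the GUE Tracy--Widom distribution function \cite{TW-U},
where $K_0(\xi,\eta)=\int_0^\infty \mathrm{Ai}(\xi+t)\mathrm{Ai}(\eta+t)\,dt$ is the Airy kernel.
Borodin, Corwin and Gorin \cite[Theorem 1.2]{BCG} proved that $(\HH-H)/\sigma$ converges in
distribution to $F$ when $b_1,b_2$ are fixed and $(x,y)$ goes to infinity along a ray in the liquid
region.

We keep none of $b_1$, $b_2$, $x/y$ fixed. Our only large parameter is
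$$
 \Lambda=(1-\tau)\,\sigma .
$$
The centering has to be corrected, and for that we define
$$
 \fa_r=\sum_{j\ge1}\frac{j^{r-1}\tau^j}{1-\tau^j},\quad r=1,2,\dots,\qquad\qquad
 s_k=\frac{\HH+\fa_1-\frac12-k}{\sigma},\quad k\in\Z .
$$
We begin with a \emph{local limit theorem}.

\begin{theorem}\label{Theorem_local}
There is an absolute constant $C$ such that for all $0<b_2<b_1<1$ and all $(x,y)$ in the liquid
region with $\Lambda\ge1$,
$$
 \sum_{k\in\Z}\Bigl|\PP(H=k)-\frac{F'(s_k)}{\sigma}\Bigr|\le\frac{C}{\Lambda^2},\qquad\quad
 \sup_{k\in\Z}\Bigl|\PP(H\ge k)-F\Bigl(s_k+\frac1{2\sigma}\Bigr)\Bigr|\le\frac{C}{\Lambda^2}.
$$
\end{theorem}

In the setting of \cite{BCG}, with $x$ and $y$ of order $L$, the error is $O(L^{-2/3})$. Theorem
\ref{Theorem_local} is the beginning of a complete expansion. Its terms depend on the observation
point through
$$
 \alpha=\frac{1-\sqrt{\kappa y/x}}{1-\kappa},\qquad
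 \beta=\frac{\sqrt{\kappa x/y}-\kappa}{1-\kappa},\qquad 0<\beta<\alpha<1 .
$$

\begin{theorem}\label{Theorem_expansion}
There are smooth functions $g_0,g_1,\dots$ on $\R$, depending only on $\alpha,\beta,\tau$ and
satisfying $|g_n(s)|\le C_n(1-\tau)^{-n}e^{-|s|}$, such that for every $N\ge2$, all $0<b_2<b_1<1$
and all $(x,y)$ in the liquid region with $\Lambda\ge1$,
\begin{equation}\label{eq_main}
 \sum_{k\in\Z}\Bigl|\PP(H=k)-\sum_{n=0}^{N-1}\frac{g_n(s_k)}{\sigma^{n+1}}\Bigr|
 \le\frac{C_N}{\Lambda^N}.
\end{equation}
The constants $C_n$ depend only on $n$. The first terms are
$$
 g_0=F',\qquad g_1=0,\qquad
 g_2=\frac{d}{ds}\Bigl(A\,s^2F'+\Bigl(B+\frac{\fa_2}2\Bigr)F''\Bigr),\qquad
 g_3=\frac{\fa_3}{6}F^{(4)},
$$
where
$$
 A=\frac1{30}+\frac{(\alpha+\beta-1)^2}{10}-\frac{(\alpha-\beta)^2}{20},\qquad
 B=-\frac1{120}-\frac{(\alpha+\beta-1)^2}{40}-\frac{(\alpha-\beta)^2}{20}.
$$
\end{theorem}

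\noindent{\bf Remark 1.} The rate in Theorem \ref{Theorem_local} is optimal. By \eqref{eq_main} with
$N=3$, the sum in that theorem equals $\sigma^{-2}\int|g_2|+O(\Lambda^{-3})$, and $g_2\equiv0$ only
when $A=2B+\fa_2=0$. If $\tau\to1$ and $\Lambda\to\infty$, the sum is asymptotic to
$\frac{\pi^2}{12}\Lambda^{-2}\int|F'''|$.

\smallskip
\noindent{\bf Remark 2.} Theorem \ref{Theorem_asymptotics} below gives a pointwise version of
\eqref{eq_main}, with an error that decays exponentially in $|s_k|$.

\medskip

The theorem of \cite{BCG} has been extended in several directions. Borodin \cite{B} gave a second
proof based on Schur measures, see also \cite{BO}. Other boundary conditions were treated in
\cite{AB}, \cite{A_stat}. Aggarwal, Corwin and Hegde \cite{ACH1}, \cite{ACH2} proved convergence of
the whole height function to the directed landscape and the KPZ fixed point. Large deviations were
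studied in \cite{DLM}, and Ghosal and Silva \cite{GS} found the logarithmic asymptotics of both
tails in the moderate deviation regime. These works keep $\tau$ fixed and concern weak limits or
tails. Our results are restricted to one point and do not contain theirs. On the other hand, we are
not aware of an earlier local limit theorem, optimal rate, or expansion for the model with $\tau>0$,
even for fixed weights.

Expansions around $F$ are known for some determinantal models: see Choup \cite{Choup} for GUE and
LUE, and Bornemann \cite{Bornemann} and Yao and Zhang \cite{YZ} for the hard-to-soft edge transition
and longest increasing subsequences. This provides a check on $g_2$. The degenerate case $\tau=0$,
$\alpha=1$, $\beta=0$ corresponds to the Poissonized Plancherel measure. Summation over $k$ adds
$-F''/24$ by the midpoint rule, so our correction to the distribution function becomes
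$-s^2F'/60-F''/10$, as in \cite{Bornemann}.

Because \eqref{eq_main} controls all $k$ to all orders, it yields expansions of moments. Write
$M_r=\int s^r\,dF(s)$.

\begin{corollary}\label{Corollary_moments}
Fix $0<b_2<b_1<1$ and let $y\to\infty$ with $x/y$ in a compact subset of $(\kappa,\kappa^{-1})$.
Then
\begin{align*}
 \EE H&=\HH-M_1\sigma+\fa_1-\tfrac12+AM_2\,\sigma^{-1}+O(\sigma^{-3}),\\
 \operatorname{Var}H&=(M_2-M_1^2)\,\sigma^2+\fa_2+2B-2A(M_3-M_1M_2)+O(\sigma^{-2}).
\end{align*}
\end{corollary}

The next theorem shows that $\Lambda$ is the right parameter.

\begin{theorem}\label{Theorem_criterion}
Take any sequence of weights $0<b_2<b_1<1$ and points $(x,y)$ in the corresponding liquid regions.
Along this sequence $(\HH+\fa_1-\frac12-H)/\sigma$ converges in distribution to $F$ if and only if
$\Lambda\to\infty$.
\end{theorem}

For example, if the weights are fixed, then $\Lambda\to\infty$ means that the distance from $(x,y)$
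to the boundary of the liquid region is much larger than $\sqrt y$. If instead $b_1$ is fixed,
$\tau\to1$ and $x=y=L$, then it means that $1-\tau\gg L^{-1/4}$. At $1-\tau\asymp L^{-1/4}$ the model
converges to the KPZ equation \cite{CGST}. As $\tau\to1$ we have
$\fa_1/\sigma\sim\Lambda^{-1}\ln\frac1{1-\tau}$, so near this threshold the shift $\fa_1$ is larger
than the fluctuations and cannot be omitted.

Since our constants are absolute, the estimates survive degenerations of the model. Consider ASEP on
$\Z$ with right jump rate $p>0$ and left jump rate $q>p$, in which the initially occupied sites are
$1,2,3,\dots$.

\begin{corollary}\label{Corollary_ASEP}
Let $T=(q-p)t$, let $r$ be an integer with $|r|<T$, and let $H$ be the number of ASEP particles in
$(-\infty,r]$ at time $t$. Then the estimates of Theorems \ref{Theorem_local} and
\ref{Theorem_expansion} hold with
$$
 \tau=\frac pq,\qquad \alpha=\beta=\frac{T+r}{2T},\qquad \HH=\frac{(T+r)^2}{4T},\qquad
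 \sigma=\frac{(T^2-r^2)^{2/3}}{2^{4/3}\,T}.
$$
\end{corollary}

For fixed $p,q$ the weak limit is due to Tracy and Widom \cite{TW_ASEP}, \cite{TW_current}. For
$p+q=1$ and $r=0$, the corollary covers all times $t\gg(q-p)^{-4}$, that is, everything beyond the
crossover regime of \cite{ACQ}, \cite{SS}. The shift of order one for ASEP was computed by Ferrari
and Frings \cite{FF}, who found that it vanishes when $\fa_1=\frac12$ and argued that the remaining
error is $O(t^{-2/3})$. They point out that their treatment omits the remainder estimates, and that
the bounds as $s\to-\infty$ are the difficult ones.

\medskip

The proofs start from Borodin's identity \cite{B} between the $\tau$--Laplace transform of $H$ and a
multiplicative functional of a determinantal process. The usual next step is to treat the transform
as an approximate distribution function, which loses the information at the lattice scale. We invert
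it exactly, and write the law of $H$ as the convolution of an explicit distribution with a signed
measure given by a Fredholm series. This is a lattice counterpart of the Gumbel convolution formula
for the KPZ equation in \cite{ACQ}, \cite{SS}. We then construct contours on which the correlation
kernel can be expanded uniformly in all parameters. Finally, we regard the Fredholm series as a
holomorphic function of the kernel and of the summation measure. Carleman's inequality bounds this
function by a quantity that decays as $s\to-\infty$, and Cauchy's estimates pass the decay on to all
coefficients and remainders.

\medskip

\noindent{\bf Conventions.} We fix $N\ge2$ and write $h=1/\sigma$. Positive constants $C,c$, and those
implicit in $O(\cdot)$, may depend on $N$, on the index of a coefficient and on the order of a
derivative. They never depend on $b_1,b_2,x,y,k,s$. A quantity is called \emph{large} if it exceeds
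such a constant. Note that $\sigma\ge\Lambda$.

\section{An exact formula for the height function}

\subsection{The Schur measure}

We use the notation $(z;\tau)_n=\prod_{i=0}^{n-1}(1-z\tau^i)$, $0\le n\le\infty$. Let $\lambda$ be a
random partition with law $(1-\kappa)^{xy}\kappa^{|\lambda|}s_\lambda(1^x)s_\lambda(1^y)$, where
$s_\lambda$ is the Schur function, and let
$$
 X=\Z\setminus\{\lambda_i-i+x:\ i\ge1\}\subset\Z_{\ge0}.
$$
The law of $X$ depends on $\kappa,x,y$, but not on $\tau$.

\begin{theorem}[Borodin]\label{Theorem_Borodin}
For $\zeta\in\C\setminus\{1,\tau^{-1},\tau^{-2},\dots\}$,
\begin{equation}\label{eq_Borodin}
 \EE\,\frac1{(\zeta\tau^{H};\tau)_\infty}=\EE\prod_{l\in X}\frac1{1-\zeta\tau^l}.
\end{equation}
\end{theorem}

This is \cite[Example 4.3 and Corollary 4.4]{B}. The model there is the reflection of ours in the
diagonal, and its parameters are $q=t=Q=\tau$, $u^{-1}Q^{-1/2}=\kappa$, $(M,N)=(y+1,x)$.

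The definitions give $\beta=\sqrt{\kappa x/y}\,\alpha$ and $1-\alpha=\sqrt{\kappa y/x}\,(1-\beta)$,
from which one checks that
\begin{equation}\label{eq_parameters}
\begin{gathered}
 \beta(1-\alpha)=\kappa\alpha(1-\beta),\qquad V:=x\alpha(1-\alpha)=y\beta(1-\beta),\\
 \HH=x\alpha-y\beta,\qquad \sigma^3=V(\alpha-\beta).
\end{gathered}
\end{equation}

\begin{proposition}\label{Proposition_kernel}
The set $X$ is a determinantal point process on $\Z$ with kernel
\begin{equation}\label{eq_kernel}
 \KK(k,l)=\frac1{(2\pi\ii)^2}\oint\!\oint\frac{\Pi(z)}{\Pi(z')}\,
 \frac{(z')^{l}}{z^{k+1}}\,\frac{dz\,dz'}{z'-z},\qquad
 \Pi(z)=\frac{(1-\alpha+\alpha z)^x}{(1-\beta+\beta z)^y},
\end{equation}
where $z$ runs over a small and $z'$ over a large positively oriented circle around $0$. Moreover,
for every finite $I\subset\Z$,
\begin{equation}\label{eq_positivity}
 \PP(I\subset X)\le\prod_{l\in I}\KK(l,l),\qquad
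 \EE\,2^{-|X\cap I|}\le\exp\Bigl(-\frac12\sum_{l\in I}\KK(l,l)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\Pi_0(z)=(z-\sqrt\kappa)^x(1-\sqrt\kappa z)^{-y}$. By Okounkov's theorem \cite{Ok}, the set
$\Z\setminus X$ is determinantal with kernel
$$
 \frac1{(2\pi\ii)^2}\oint\!\oint_{\sqrt\kappa<|z'|<|z|<1/\sqrt\kappa}
 \frac{\Pi_0(z)}{\Pi_0(z')}\,\frac{(z')^{l}}{z^{k+1}}\,\frac{dz\,dz'}{z-z'} .
$$
The complement of a determinantal process with kernel $K$ is determinantal with kernel $1-K$
\cite[Appendix]{BOO}. Interchanging the two circles produces the residue $\mathbf 1_{k=l}$. So $X$
has the kernel \eqref{eq_kernel} with $\Pi_0$ in place of $\Pi$, and the circles can then be moved
apart freely. Now rescale both variables by $-\sqrt\kappa\,\alpha/(1-\alpha)$. By
\eqref{eq_parameters} this turns $\Pi_0$ into a multiple of $\Pi$. It also conjugates the kernel,
which does not affect the correlation functions.

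Let $n=\min(x,y)$. The points $\lambda_i+n-i$, $1\le i\le n$, form a Meixner orthogonal polynomial
ensemble \cite{J}, and $X$ is a translate of its complement in $\Z_{\ge0}$. Hence $X$ also has a
kernel $P$ which is an orthogonal projection, and $P(l,l)=\PP(l\in X)=\KK(l,l)$. The left sides in
\eqref{eq_positivity} are $\det P_I$ and $\det(1-\frac12P_I)$, where $P_I$ is the restriction of $P$
to $I\times I$. Both bounds follow from $0\le P_I\le1$.
\end{proof}

\subsection{Lambert series and the variable $\chi$}

For $j\ne0$ set
$$
 \fb(j)=\frac{\tau^j}{1-\tau^j},\qquad\text{so that}\qquad \fb(-j)=-1-\fb(j).
$$
Since $\tau^{-1}\ge e^{1-\tau}$ and $e^t-1\ge te^{t/2}$ for $t\ge0$, we have
\begin{equation}\label{eq_b_bound}
 0<\fb(j)\le\frac{e^{-(1-\tau)j/2}}{(1-\tau)j},\qquad j\ge1 .
\end{equation}
In particular $\fa_r\le C(1-\tau)^{-r}$ for $r\ge2$. If $\Lambda\ge12$, then $3h\le(1-\tau)/4$, and
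summing \eqref{eq_b_bound} gives, for $r\ge1$,
\begin{equation}\label{eq_b_sums}
\begin{gathered}
 h\sum_{j\ge1}\fb(j)e^{3jh}\le\frac{\ln\sigma}{\Lambda},\qquad
 h\sum_{j\ge1}(jh)^r\,\fb(j)e^{3jh}\le\frac{C}{\Lambda^{r+1}},\\
 \sum_{j>\sigma^{5/4}}\fb(j)e^{3jh}\le Ce^{-2\sigma^{1/4}}.
\end{gathered}
\end{equation}
The function $\fb$ decreases on $(0,\infty)$ and has the primitive $\ln(1-\tau^t)/\ln\tau^{-1}$.
Therefore
$$
 \ln\frac{1-\tau}{\tau^{\fa_1}}=\ln\tau^{-1}\sum_{j\ge1}\Bigl(\fb(j)-\int_j^{j+1}\fb(t)\,dt\Bigr)
$$
is a sum of positive terms. The contribution of $j=1$ tends to $1-\ln2$ as $\tau\to1$. Hence
\begin{equation}\label{eq_a1}
 \tau^{\fa_1}\le1-\tau\quad\text{for all }\tau,\qquad\qquad
 \tau^{\fa_1}\le\tfrac34(1-\tau)\quad\text{for $\tau$ close to }1 .
\end{equation}

Let $\chi$ be the random variable on $\Z_{\ge0}$ with $\PP(\chi\le n)=(\tau^{n+1};\tau)_\infty$.
Then $\PP(\chi=n)=\tau^n(\tau;\tau)_\infty/(\tau;\tau)_n$, and the $q$--binomial theorem gives
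\begin{equation}\label{eq_chi_gf}
 \EE z^\chi=\frac{(\tau;\tau)_\infty}{(\tau z;\tau)_\infty}
 =\exp\Bigl(\sum_{j\ge1}\fb(j)\frac{z^j-1}{j}\Bigr),\qquad |z|<\tau^{-1}.
\end{equation}
Thus $\fa_r$ is the $r$th cumulant of $\chi$.

\begin{lemma}\label{Lemma_chi}
Let $Y=(\chi-\fa_1)/\sigma$. Then $\EE e^{\Lambda|Y|/4}\le C$. If $\Lambda$ is large, then also
$Y\ge-\Lambda^{-1}\ln\sigma$, and $\PP(Y\le-t)\le\exp(-e^{\Lambda t/3})$ for $t\ge1$.
\end{lemma}

\begin{proof}
For $\theta=\pm(1-\tau)/4$, formulas \eqref{eq_chi_gf} and \eqref{eq_b_bound} give
$$
 \ln\EE e^{\theta(\chi-\fa_1)}\le\frac{\theta^2}2\sum_{j\ge1}j\,\fb(j)e^{j|\theta|}\le C,
$$
which is the first claim. The second follows from $\chi\ge0$ and \eqref{eq_b_sums}.

For the third, set $n_0=\lfloor\fa_1-\sigma/2\rfloor$ and $n=\lfloor\fa_1-t\sigma\rfloor$. We may
assume $n\ge0$. The first claim gives $\PP(\chi\le n_0)\le e^{-1}$. Applying the convexity of
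$-\ln(1-u)$ to each factor of $(\tau^{n+1};\tau)_\infty$, we get
$$
 -\ln\PP(\chi\le n)\ge-\tau^{n-n_0}\ln\PP(\chi\le n_0)\ge e^{(1-\tau)(n_0-n)}.
$$
Finally, $n_0-n\ge t\sigma/3$.
\end{proof}

\subsection{Distribution of the height function}

Define the signed weights
\begin{equation}\label{eq_p_def}
 \pp(k)=\EE\Bigl[\mathbf 1_{k\in X}\prod_{l\in X\setminus\{k\}}\bigl(1+\fb(l-k)\bigr)\Bigr],
 \qquad k\in\Z .
\end{equation}
The product is at most $(\tau;\tau)_\infty^{-2}$ in absolute value, and $\pp(k)=0$ for $k<0$.

\begin{theorem}\label{Theorem_convolution}
For every $k\in\Z$ we have $\PP(H=k)=\EE\,\pp(k-\chi)$.
\end{theorem}

\noindent{\bf Remark.} Inverting a $\tau$--Laplace transform by residues is standard, cf.\
\cite{TW_ASEP}, \cite[Section 3.1]{BC}. The variable $\chi$ also appears as a random shift in
\cite{IMS}, \cite{DLM}.

\begin{proof}[Proof of Theorem \ref{Theorem_convolution}]
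Let $k\ge0$. Multiply \eqref{eq_Borodin} by $1-\zeta\tau^k$ and send $\zeta\to\tau^{-k}$. The right
side tends to $\pp(k)$ by bounded convergence. On the left, $H$ takes finitely many values and only
$H\le k$ contributes. Since $(\tau^{-n};\tau)_n=(-1)^n\tau^{-n(n+1)/2}(\tau;\tau)_n$, we obtain
$$
 \pp(k)=\sum_{n=0}^k\PP(H=k-n)\,\frac{(-1)^n\tau^{n(n+1)/2}}{(\tau;\tau)_n\,(\tau;\tau)_\infty}.
$$
By Euler's expansion of $(\tau z;\tau)_\infty$, this says that
$\sum_k\pp(k)z^k=\EE z^H\cdot(\tau z;\tau)_\infty/(\tau;\tau)_\infty$. Multiply by \eqref{eq_chi_gf}
and compare the coefficients.
\end{proof}

\section{The correlation kernel}

Put $\Phi(u)=\ln\Pi(e^u)-\HH u$, with $\Phi(0)=0$. Its real part is a single-valued function of
$z=e^u$, which we denote by $R(z)$. From \eqref{eq_parameters},
\begin{equation}\label{eq_Phi_prime}
 \Phi'(u)=-\frac{\sigma^3(z-1)^2}{(1-\alpha+\alpha z)(1-\beta+\beta z)}
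 =-\frac{\sigma^3}{(v-\alpha)(v-\beta)},\qquad v=\frac1{1-z}.
\end{equation}
Hence $\Phi=\sigma^3\varphi$, where $\varphi$ depends only on $\alpha,\beta$, is holomorphic and
uniformly bounded for $|u|\le\frac12$, and has Taylor coefficients polynomial in $\alpha,\beta$.
Using $v=-\frac1u+\frac12-\frac u{12}+O(u^3)$ we find
\begin{equation}\label{eq_Taylor}
\begin{gathered}
 \varphi(u)=-\frac{u^3}3+c_4u^4+c_5u^5+O(u^6),\\
 c_4=\frac{\alpha+\beta-1}4,\qquad
 c_5=\frac1{30}-\frac{3(\alpha+\beta-1)^2+(\alpha-\beta)^2}{20}.
\end{gathered}
\end{equation}

\subsection{Contour deformations}

The pole $1-\beta^{-1}$ of $\Pi$ can lie anywhere on the negative axis, and it can be arbitrarily
close to the zero $1-\alpha^{-1}$. The contour in the next lemma works in all cases. Set
$\rho=\sigma^{1/4}$ and $I_\pm=\{\pm1+\ii t:\ |t|\le\rho\}$, oriented upward.

\begin{lemma}\label{Lemma_contour}
For large $\sigma$ there is a closed contour in the disc $|z|<1$ which winds once around $0$, does
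not wind around $1-\beta^{-1}$, and consists of two parts. In the coordinate $w=\sigma\ln z$ the
first part is $I_-$. The second part has length at most $C$ in the $z$--plane, and on it
\begin{equation}\label{eq_descent}
 \Re w\le-1,\qquad R(z)\le-c\,\sigma^{1/2}\,|\Re w| .
\end{equation}
\end{lemma}

\begin{proof}
The contour is symmetric under conjugation, so we describe the upper half of its second part. It has
up to four pieces. Let $\delta>0$ be a small absolute constant and let $\gamma=(\alpha+\beta)/2$.

\begin{enumerate}
\item Take $w=-t+\ii\rho$, $1\le t\le\rho/\sqrt3$. Here $|w|^4\le C\sigma$, so \eqref{eq_Taylor}
gives $R=t^3/3-t\rho^2+O(1)\le-t\rho^2/2$.

\item Take $w=te^{2\pi\ii/3}$, $2\rho/\sqrt3\le t\le\delta\sigma$. For small $\delta$,
\eqref{eq_Taylor} gives $R\le-t^3/6\le-\rho^2|\Re w|/3$. At the end of this piece
$\ln|z|=-\delta/2$, $\Re v=\frac1{2\delta}+O(1)>\gamma$, and
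\begin{equation}\label{eq_outer}
 R(z)\le c\,\sigma^3\ln|z| .
\end{equation}

\item Follow the circle $|z|=e^{-\delta/2}$ counterclockwise until either $z$ reaches the negative
axis or $\Re v=\gamma$. With $\theta=\arg z$, and using $|1-\alpha+\alpha z|=|v-\alpha|/|v|$ and its
analogue for $\beta$, we have
$$
 \frac{\partial R}{\partial\theta}=-V|z|\,|v|^2\sin\theta\,
 \Bigl(\frac1{|v-\alpha|^2}-\frac1{|v-\beta|^2}\Bigr).
$$
This is non-positive while $\Re v\ge\gamma$. So \eqref{eq_outer} persists.

\item If the negative axis has not been reached, follow the line $v=\gamma+\ii t$ with $t$ decreasing
to $0$. On this line $|z|^2=((1-\gamma)^2+t^2)/(\gamma^2+t^2)$. Since $|z|<1$ at the start, we have
$\gamma>\frac12$, and $|z|$ decreases along the piece. In particular
$|v|\le(1-e^{-\delta/2})^{-1}$. On the line we also have $(v-\alpha)(v-\beta)=-|v-\alpha|^2$, so by
\eqref{eq_Phi_prime} the derivative $\Phi'$ is real and at least $c\sigma^3$. Hence
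$dR=\Phi'\,d\ln|z|$, and \eqref{eq_outer} persists, possibly with a smaller $c$.
\end{enumerate}

Inequality \eqref{eq_outer} reads $R\le-c\sigma^2|\Re w|$, so \eqref{eq_descent} holds on all the
pieces. The last two are circular arcs inside the unit disc, so the total length is bounded. The
contour meets the real axis only at $e^{-h}$ and at a point with $\gamma\le v<1$. As $\gamma>\beta$,
that point lies in $(1-\beta^{-1},0)$. This gives the winding numbers.
\end{proof}

\subsection{Expansion of the kernel}

Let $\mathbb S=\{\xi\in\C:|\Im\xi|\le1\}$. For a continuous function $K$ on $\mathbb S^2$ set
$$
 \|K\|=\sup_{\xi,\eta\in\mathbb S}|K(\xi,\eta)|\,e^{\Re\xi+\Re\eta}.
$$
We rescale the lattice by
$$
 \xi_k=\frac{\HH-\frac12-k}{\sigma}=s_k-\frac{\fa_1}\sigma .
$$

\begin{proposition}\label{Proposition_kernel_expansion}
There are entire functions $K_n(\xi,\eta)$, $n\ge0$, with $K_0$ the Airy kernel, which depend on the
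parameters only as polynomials in $\alpha,\beta$ and satisfy
\begin{equation}\label{eq_Kn}
 K_n(\xi,\eta)=(-1)^nK_n(\eta,\xi),\qquad
 |K_n(\xi,\eta)|\le Ce^{-\Re\xi-\Re\eta}\quad\text{for }|\Im\xi|,|\Im\eta|\le2 .
\end{equation}
For large $\sigma$ there is an entire function $\cK(\xi,\eta)$ such that
$\|\cK-\sum_{n<N}h^nK_n\|\le Ch^N$ and
\begin{equation}\label{eq_lattice}
 |\sigma\KK(k,l)-\cK(\xi_k,\xi_l)|\le Ce^{-c\sigma^{1/2}}e^{-\xi_k-\xi_l}
 \qquad\text{whenever }\xi_k,\xi_l\ge-\sigma^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
Move the $z$--contour in \eqref{eq_kernel} to the one of Lemma \ref{Lemma_contour}. Exchanging $x$
and $y$ replaces $(\alpha,\beta)$ by $(1-\beta,1-\alpha)$ and $R(z)$ by $-R(1/z)$, and preserves
$\sigma$. We take for $1/z'$ the contour of the lemma for the exchanged parameters. The resulting
$z'$--contour lies in $|z'|>1$ and encloses both $0$ and $1-\alpha^{-1}$. Thus no pole is crossed. In
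the variables $z=e^{hw}$, $z'=e^{hw'}$,
\begin{equation}\label{eq_kernel_w}
 \sigma\KK(k,l)=\frac1{(2\pi\ii)^2}\iint e^{\Phi(hw)+\xi_kw}\,e^{-\Phi(hw')-\xi_lw'}\,
 \frac{h\,dw\,dw'}{2\sinh\bigl(h(w'-w)/2\bigr)} .
\end{equation}
Since $\Re(w'-w)\ge2$, we have $|2\sinh(h(w'-w)/2)|\ge2h$.

On $I_-$ we have $|e^{\Phi(hw)}|\le Ce^{-(\Im w)^2}$, so the integral of $|e^{\Phi(hw)+\xi_kw}|$ over
$I_-$ is at most $Ce^{-\xi_k}$. On the rest of the contour $|dw|=\sigma e^{h|\Re w|}|dz|$. By
\eqref{eq_descent} and $\xi_k\ge-\sigma^{1/3}$, the integral over that part is at most
$$
 C\sigma\sup_{t\ge1}e^{-(c\sigma^{1/2}+\xi_k-h)t}\le Ce^{-c\sigma^{1/2}/2}\,e^{-\xi_k}.
$$
The same bounds hold in $w'$. Define $\cK(\xi,\eta)$ as the part of \eqref{eq_kernel_w} over
$I_-\times I_+$, with $(\xi,\eta)$ in place of $(\xi_k,\xi_l)$. Then \eqref{eq_lattice} holds.

We can write
\begin{equation}\label{eq_cK}
 \cK(\xi,\eta)=\frac1{(2\pi\ii)^2}\int_{I_-}\!dw\int_{I_+}\!dw'\,
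 \frac{e^{-w^3/3+\xi w+w'^3/3-\eta w'}}{w'-w}\,Q(h;w,w'),
\end{equation}
where
$$
 Q(\eps;w,w')=e^{\psi_\eps(w)-\psi_\eps(w')}\,\frac{\eps(w'-w)}{2\sinh(\eps(w'-w)/2)},\qquad
 \psi_\eps(w)=\frac{\varphi(\eps w)}{\eps^3}+\frac{w^3}3 .
$$
Let $M=10+|w|+|w'|$. The function $Q$ is holomorphic in $\eps$ and bounded by $C$ for
$|\eps|\le200M^{-4}$. Its Taylor coefficients $Q_n$ are polynomials in $w,w',\alpha,\beta$, and
$Q_0=1$. On $I_-\times I_+$ we have $M\le3\rho$, that is, $h\le81M^{-4}$. So Cauchy's estimate gives
$|Q(h;w,w')-\sum_{n<N}h^nQ_n|\le Ch^NM^{4N}$ there.

Define $K_n$ by \eqref{eq_cK} with $Q_n$ in place of $Q$ and with the full lines $\pm1+\ii\R$ in
place of $I_\pm$. For $w=-1+\ii t$ and $|\Im\xi|\le2$,
$$
 |e^{-w^3/3+\xi w}|\le Ce^{-\Re\xi}\,e^{-t^2+2|t|},
$$
and similarly for $w'$. This gives the bound in \eqref{eq_Kn}. It also gives the expansion of $\cK$,
since extending the segments to lines costs $O(e^{-\rho^2/2})$ in norm. Writing
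$(w'-w)^{-1}=\int_0^\infty e^{-t(w'-w)}dt$ identifies $K_0$ with the Airy kernel. Finally,
$Q(-\eps;w,w')=Q(\eps;-w',-w)$, so the substitution $(w,w')\mapsto(-w',-w)$ proves the symmetry in
\eqref{eq_Kn}.
\end{proof}

\section{Fredholm series}

\subsection{Bounds near the Airy kernel}

Let $\Gamma$ be the positively oriented boundary of the strip $\mathbb S$. For a continuous function
$m$ on $\Gamma$ set $\|m\|=\sup_{z\in\Gamma}|m(z)|\max(1,e^{-3\Re z})$. Given $s\in\R$, let $\mu$ be
the complex measure on $\mathbb S$ which equals $-d\eta$ on $(s,\infty)$ and $m(\eta-s)\,d\eta$ on
$\Gamma$. Define
\begin{equation}\label{eq_W}
 W_s(K,m)=\sum_{p\ge0}\frac1{p!}\int\det\bigl[K(\eta_i,\eta_j)\bigr]_{i,j=0}^p\,
 \mu(d\eta_1)\cdots\mu(d\eta_p),\qquad \eta_0=s .
\end{equation}
Set $r(s)=\min(1,e^{4s})$. Set $E(s)=e^{-2s}$ for $s\ge0$ and $E(s)=\exp(-c_0|s|^{3/2})$ for $s<0$,
where $c_0>0$ is a small absolute constant.

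\begin{lemma}\label{Lemma_W}\mbox{}
\begin{enumerate}
\item The function $W_s$ is holomorphic on the Banach space of pairs $(K,m)$ of finite norm. On each
bounded set, $|W_s|\le Ce^{-2s}\exp(Ce^{-4s})$, with $C$ depending only on the set.
\item If $\|K-K_0\|\le r(s)$ and $\|m\|\le r(s)$, then $|W_s(K,m)|\le CE(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq_mass}
 \int_s^\infty e^{-2\eta}d\eta=\tfrac12e^{-2s},\qquad
 \int_\Gamma e^{-2\Re\eta}\,|\mu|(d\eta)\le3\|m\|e^{-2s}.
\end{equation}
By Hadamard's inequality, on a bounded set the $p$th term of \eqref{eq_W} is at most
$(p+1)^{(p+1)/2}(Ce^{-2s})^{p+1}/p!$. Each term is a continuous polynomial in $(K,m)$. This proves
(1), and also (2) for $s\ge0$.

Let $s<0$. For a complex measure $\nu$ on $\mathbb S$ with $\int e^{-2\Re\eta}\,d|\nu|<\infty$, put
$$
 D(\nu)=1+\sum_{p\ge1}\frac1{p!}\int\det[K(\eta_i,\eta_j)]_{i,j=1}^p\,d\nu^{\otimes p}.
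$$
We use Carleman's inequality
\begin{equation}\label{eq_Carleman}
 |D(\nu)|\le\exp\Bigl(\Re\int K(\eta,\eta)\,d\nu+\frac12\iint|K|^2\,d|\nu|\,d|\nu|\Bigr).
\end{equation}
Let us recall its proof. If $\nu=\sum_i\nu_i\delta_{\eta_i}$ has finite support, then
$D(\nu)=\det(1+T)$ with $T_{ij}=|\nu_i|^{1/2}K(\eta_i,\eta_j)\nu_j|\nu_j|^{-1/2}$. Hadamard's
inequality gives $|\det(1+T)|^2\le\prod_i(1+2\Re T_{ii}+\sum_j|T_{ij}|^2)$, which implies
\eqref{eq_Carleman}. The general case follows by discretization and dominated convergence, because
$K(\xi,\eta)e^{\Re\xi+\Re\eta}$ is bounded and continuous and $e^{-2\Re\eta}|\nu|$ is finite.

Apply \eqref{eq_Carleman} to $\nu=\mu$ and to $\nu=\mu+e^{4s}\delta_s$. In both cases, by
\eqref{eq_mass}, the integral of $e^{-2\Re\eta}$ against the part of $|\nu|$ outside $(s,\infty)$ is
at most $4e^{2s}$. Removing this part therefore changes the exponent in \eqref{eq_Carleman} by
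$O(1)$. Replacing $K$ by $K_0$ afterwards also changes it by $O(1)$. The Airy operator on
$L^2(s,\infty)$ satisfies $0\le K_0\le1$, and $K_0(\eta,\eta)\sim|\eta|^{1/2}/\pi$ as
$\eta\to-\infty$. Hence the exponent is at most
$$
 C-\operatorname{tr}K_0+\tfrac12\operatorname{tr}K_0^2\le C-\tfrac12\operatorname{tr}K_0
 \le C-c|s|^{3/2}.
$$
A determinant with two equal points vanishes, so $D(\mu+e^{4s}\delta_s)-D(\mu)=e^{4s}W_s(K,m)$. The
factor $e^{-4s}$ is absorbed by taking $c_0<c$.
\end{proof}

\subsection{From sums to contour integrals}

Expanding the product in \eqref{eq_p_def} will lead to the linear functional
$$
 \ell(g)=h\sum_{j\ne0,\ j\le J}\fb(j)\,g(-jh),\qquad J=\sigma^{5/4}.
$$
Let $\mathsf B_n$ be the Bernoulli numbers, and for even $n$ put $G_n=\fa_n-\mathsf B_n/(2n)$. This
is the Eisenstein series of weight $n$ with nome $\tau$. Define
$$
 \ell_1(g)=\frac{g(0)}2,\qquad \ell_n(g)=-\frac{2G_n}{(n-1)!}\,g^{(n-1)}(0)\ \text{ for even }n,
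 \qquad \ell_n=0\ \text{ for odd }n\ge3 .
$$

\begin{lemma}\label{Lemma_sum}
There are functions $m_1,m_2,\dots$ on $\Gamma$, depending only on $\tau$, and for $\Lambda\ge12$ a
function $m$ on $\Gamma$, such that
$$
 \|m_n\|\le C(1-\tau)^{-n},\qquad \Bigl\|m-\sum_{1\le n<N}h^nm_n\Bigr\|\le C\Lambda^{-N},
$$
and such that for every entire $g$ which is $O(e^{-2\Re z})$ on $\mathbb S$,
\begin{equation}\label{eq_representation}
 \ell(g)=-\int_0^\infty g(t)\,dt+\int_\Gamma g(z)m(z)\,dz,\qquad
 \ell_n(g)=\int_\Gamma g(z)m_n(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Gamma$ and $t\in\R$ let $\fc_z(t)=e^{-(z-t)^2}/(2\pi\ii(z-t))$. Then
$|\fc_z^{(d)}(t)|\le Ce^{-3|\Re z-t|}$, and Cauchy's formula gives
$g(t)=\int_\Gamma g(z)\fc_z(t)\,dz$. Set
$$
 m(z)=\ell(\fc_z)+\int_0^\infty\fc_z(t)\,dt,\qquad m_n(z)=\ell_n(\fc_z).
$$
Fubini's theorem yields \eqref{eq_representation}. The bound on $\|m_n\|$ follows from
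$|G_n|\le C(1-\tau)^{-n}$.

Since $\fb(-j)=-1-\fb(j)$,
\begin{multline*}
 m(z)=\Bigl(\int_0^\infty\fc_z(t)\,dt-h\sum_{j\ge1}\fc_z(jh)\Bigr)\\
 -h\sum_{j\ge1}\fb(j)\bigl(\fc_z(jh)-\fc_z(-jh)\bigr)-h\sum_{j>J}\fb(j)\,\fc_z(-jh).
\end{multline*}
By the Euler--Maclaurin formula the first term equals
$$
 \frac h2\,\fc_z(0)+\sum_{2\le n<N}\frac{\mathsf B_nh^n}{n!}\,\fc_z^{(n-1)}(0)
 +O\Bigl(h^N\int_0^\infty|\fc_z^{(N)}(t)|\,dt\Bigr),
$$
and the last integral is at most $C\min(1,e^{3\Re z})$. In the second term, expand $\fc_z(\pm jh)$ by
Taylor's formula with remainder $O((jh)^{N-1}e^{3jh}e^{-3|\Re z|})$. By \eqref{eq_b_sums} the result
is
$$
 -\sum_{2\le n<N,\ n\text{ even}}\frac{2\fa_nh^n}{(n-1)!}\,\fc_z^{(n-1)}(0)
 +O\bigl(\Lambda^{-N}e^{-3|\Re z|}\bigr).
$$
The third term is $O(e^{-2\sigma^{1/4}}e^{-3|\Re z|})$, again by \eqref{eq_b_sums}. Adding the three
terms proves the lemma.
\end{proof}

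\section{Asymptotics}

In this section we prove the pointwise form of Theorem \ref{Theorem_expansion}. Put
$$
 \omega(s)=\min(e^{-s},e^{10Ns}),\qquad\text{so that}\qquad \omega(s+t)\le\omega(s)\,e^{10N|t|}.
$$

\begin{theorem}\label{Theorem_asymptotics}
There are smooth functions $g_n$, polynomial in $\alpha,\beta,\fa_2,\dots,\fa_n$ and otherwise
independent of the parameters and of $N$, such that $|g_n^{(d)}(s)|\le C(1-\tau)^{-n}\omega(s)$ and
$g_0,\dots,g_3$ are as in Theorem \ref{Theorem_expansion}. For large $\Lambda$ and all $k$ with
$s_k\ge-\frac1{10}\ln\Lambda$,
$$
 \Bigl|\sigma\PP(H=k)-\sum_{n<N}h^ng_n(s_k)\Bigr|\le C\Lambda^{-N}\omega(s_k).
$$
\end{theorem}

We deduce it from the corresponding statement for the signed weights.

\begin{proposition}\label{Proposition_p}
There are smooth functions $f_n$, polynomial in $\alpha,\beta$ and $G_4,G_6,\dots,G_{2n}$ and
otherwise independent of the parameters and of $N$, such that
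\begin{equation}\label{eq_fn}
 f_0=F',\qquad f_1=(As^2F'+BF'')',\qquad |f_n^{(d)}(s)|\le C(1-\tau)^{-2n}\omega(s).
\end{equation}
For large $\Lambda$,
\begin{align}
 |\sigma\pp(k)|&\le Ce^{-2\xi_k}\exp(Ce^{-4\xi_k})
 &&\text{if }\xi_k\ge-\tfrac19\ln\sigma,\label{eq_p_crude}\\
 \Bigl|\sigma\pp(k)-\sum_{2n<N}h^{2n}f_n(\xi_k)\Bigr|&\le C\Lambda^{-N}\omega(\xi_k)
 &&\text{if }\xi_k\ge-\tfrac19\ln\Lambda.\label{eq_p_fine}
\end{align}
\end{proposition}

The formula for $f_1$ is established in Section \ref{Section_first}, and the rest of the proposition
in Section \ref{Section_proof_p}.

\begin{proof}[Proof of Theorem \ref{Theorem_asymptotics}]
Write $s=s_k$ and $f=\sum_{2n<N}h^{2n}f_n$, and let $Y$ be as in Lemma \ref{Lemma_chi}. By Theorem
\ref{Theorem_convolution}, $\sigma\PP(H=k)=\EE\,\sigma\pp(k-\chi)$. Also $\xi_{k-\chi}=s+Y$. We claim
that
\begin{equation}\label{eq_claim}
 \EE\,|\sigma\pp(k-\chi)-f(s+Y)|\le C\Lambda^{-N}\omega(s).
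\end{equation}
On the event $Y\ge-1$ we may use \eqref{eq_p_fine}. Since $\EE\,\omega(s+Y)\le C\omega(s)$ by Lemma
\ref{Lemma_chi}, this event contributes at most $C\Lambda^{-N}\omega(s)$.

On the event $Y<-1$ we still have
$s+Y\ge-\frac1{10}\ln\Lambda-\Lambda^{-1}\ln\sigma\ge-\frac19\ln\sigma$. By \eqref{eq_p_crude} and
\eqref{eq_fn}, both terms on the left of \eqref{eq_claim} are at most
$Ce^{-s-Y}\exp(Ce^{-4(s+Y)})$ in absolute value. Split the event according to $-t-1\le Y<-t$ and use
Lemma \ref{Lemma_chi}. Its contribution is at most
$$
 Ce^{-s}\sum_{t=1}^\infty\exp\bigl(t+C\Lambda^{2/5}e^{4t}-e^{\Lambda t/3}\bigr)
 \le Ce^{-s-\Lambda}\le C\Lambda^{-N}\omega(s).
$$
This proves \eqref{eq_claim}.

Now expand $f_n(s+Y)$ in powers of $Y$ with a remainder of order $N-2n$. Lemma \ref{Lemma_chi} gives
$\EE|Y|^de^{10N|Y|}\le C\Lambda^{-d}$. So by \eqref{eq_fn} each remainder contributes
$O(\Lambda^{-N}\omega(s))$ to $\EE f(s+Y)$. We obtain the desired expansion with
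$$
 g_n=\sum_{2i+d=n}\frac{\EE(\chi-\fa_1)^d}{d!}\,f_i^{(d)} .
$$
The $d$th central moment of $\chi$ is a polynomial in $\fa_2,\dots,\fa_d$ and is $O((1-\tau)^{-d})$.
For $d=1,2,3$ it equals $0,\fa_2,\fa_3$. This gives the remaining assertions.
\end{proof}

\subsection{Proof of Proposition \ref{Proposition_p}}\label{Section_proof_p}

We first replace $\sigma\pp(k)$ by a value of $W_s$, then expand that value, and then identify the
coefficients.

\medskip

Let $s=\xi_k\ge-\frac19\ln\sigma$. With $\cK$ from Proposition \ref{Proposition_kernel_expansion} and
$m$ from Lemma \ref{Lemma_sum}, we claim that
\begin{equation}\label{eq_p_W}
 |\sigma\pp(k)-W_s(\cK,m)|\le Ce^{-2s}e^{-\sigma^{1/4}} .
\end{equation}
For $j\le J$ we have $\xi_{k+j}=s-jh\ge-\sigma^{1/3}$, so \eqref{eq_lattice} applies at all the sites
$k+j$. In particular $\KK(k+j,k+j)\le Che^{-2(s-jh)}$. By \eqref{eq_b_sums},
$$
 \Theta:=h\sum_{j\ne0,\ j\le J}|\fb(j)|\,e^{-2(s-jh)}\le Ce^{-2s}\ln\sigma
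 \le C\sigma^{2/9}\ln\sigma .
$$

Let $\pp_J(k)$ be \eqref{eq_p_def} with the product restricted to $l\le k+J$. By \eqref{eq_b_sums},
the product of the omitted factors is $1+O(e^{-2\sigma^{1/4}})$ for every $X$. Bound the remaining
factors by $1+|\fb(l-k)|$, expand the product, and use the first inequality in \eqref{eq_positivity}.
This gives
$$
 \sigma|\pp(k)-\pp_J(k)|\le Ce^{-2\sigma^{1/4}}e^{-2s}e^{C\Theta},
$$
which is within the bound \eqref{eq_p_W} because $\frac29<\frac14$.

Expanding the finite product in $\pp_J(k)$ and using Proposition \ref{Proposition_kernel}, we get
$$
 \sigma\pp_J(k)=\sum_{p\ge0}\frac{h^p}{p!}\sum_{j_1,\dots,j_p}\fb(j_1)\cdots\fb(j_p)\,
 \det\bigl[\sigma\KK(k+j_a,k+j_b)\bigr]_{a,b=0}^p .
$$
Here $j_0=0$, and the other $j_a$ run over the non-zero integers not exceeding $J$. Replace
$\sigma\KK$ by $\cK$ one row at a time. By \eqref{eq_lattice} and Hadamard's inequality the total
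error is at most
$$
 e^{-c\sigma^{1/2}}e^{-2s}\sum_{p\ge0}\frac{(p+1)^{(p+3)/2}}{p!}\,C^{p+1}\Theta^p
 \le Ce^{-2s}\exp(C\Theta^2-c\sigma^{1/2}).
$$
This is also within the bound, because $\frac49<\frac12$. After the replacement the series is
\begin{equation}\label{eq_series_l}
 \sum_{p\ge0}\frac1{p!}\,\ell^{\otimes p}\det\bigl[\cK(s+t_a,s+t_b)\bigr]_{a,b=0}^p,\qquad t_0=0,
\end{equation}
where $\ell$ acts in each of $t_1,\dots,t_p$. By \eqref{eq_representation} it equals $W_s(\cK,m)$.
This proves \eqref{eq_p_W}. Together with Lemma \ref{Lemma_W}(1), it gives \eqref{eq_p_crude}.

\medskip

Next let $s\in\R$ be arbitrary and write $r=r(s)$. Put $K^t(\xi,\eta)=K(\xi+t,\eta+t)$ and consider
$$
 U(\eps,t)=W_s\Bigl(\sum_{0\le n<N}\eps^nK_n^t,\ \sum_{1\le n<N}\eps^nm_n\Bigr).
$$
By \eqref{eq_Kn}, the maps $t\mapsto K_n^t$ are holomorphic and bounded in norm for complex $|t|<1$.
By Lemmas \ref{Lemma_sum} and \ref{Lemma_W}, $U$ is therefore holomorphic and bounded by $CE(s)$ on
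the polydisc
$$
 |\eps|\le c(1-\tau)r,\qquad |t|\le cr .
$$
For $n<N$ let $u_n(s)$ be the coefficient of $\eps^n$ in $U(\eps,0)$. It does not depend on $N$. For
real $t$ we have $W_s(K^t,\cdot)=W_{s+t}(K,\cdot)$, so the coefficient of $\eps^n$ in $U(\eps,t)$ is
$u_n(s+t)$. Cauchy's estimates give
$$
 |u_n^{(d)}(s)|\le C(1-\tau)^{-n}r^{-n-d}E(s)\le C(1-\tau)^{-n}\omega(s).
$$

Now let $s=\xi_k\ge-\frac19\ln\Lambda$, so that $r\ge\Lambda^{-4/9}$. Then $h=(1-\tau)/\Lambda$ is
less than half of the radius in $\eps$, and
$$
 \Bigl|U(h,0)-\sum_{n<N}h^nu_n(s)\Bigr|\le C(\Lambda r)^{-N}E(s).
$$
By Lemma \ref{Lemma_W} and Cauchy's estimate, $W_s$ has Lipschitz constant at most $CE(s)/r$ on the
ball of radius $r/2$ around $(K_0,0)$. The pair $(\cK,m)$ and the argument of $W_s$ in $U(h,0)$ are
both within $C/\Lambda$ of the center, so they lie in this ball. They are within $C\Lambda^{-N}$ of
each other. Hence $|W_s(\cK,m)-U(h,0)|\le C\Lambda^{-N}E(s)/r$. Combining these bounds with
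\eqref{eq_p_W}, we get
$$
 \Bigl|\sigma\pp(k)-\sum_{n<N}h^nu_n(s)\Bigr|\le C\Lambda^{-N}\omega(s).
$$

\medskip

It remains to identify the $u_n$. By \eqref{eq_representation}, $U(\eps,0)$ is the series
\eqref{eq_series_l} with $\cK$ replaced by $\sum_{n<N}\eps^nK_n$ and $\ell$ replaced by
$-\int_0^\infty+\sum_{1\le n<N}\eps^n\ell_n$. Subtracting row $0$ from row $a$ and column $0$ from
column $a$ shows that the determinant is $O(t_a^2)$ as $t_a\to0$. So it is annihilated by $\ell_1$
and $\ell_2$, and these two functionals may be dropped.

What is left of the functional is even in $\eps$. By \eqref{eq_Kn}, changing the sign of $\eps$
transposes the matrix. Hence $U(\eps,0)$ is even, and $u_n=0$ for odd $n$. (At first order, the use of
antisymmetry goes back to \cite{FF}.) We set $f_n=u_{2n}$. This proves \eqref{eq_p_fine}, the bound
in \eqref{eq_fn}, and the stated dependence on the parameters.

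Modulo $\eps^4$ the functional is just $-\int_0^\infty$. The series is then the $s$--derivative of an
ordinary Fredholm expansion:
\begin{equation}\label{eq_derivative}
 f_0(s)+\eps^2f_1(s)=\frac d{ds}\det\bigl(1-K_0-\eps K_1-\eps^2K_2\bigr)_{L^2(s,\infty)}
 \pmod{\eps^3}.
\end{equation}
In particular $f_0=F'$.

\subsection{The first correction}\label{Section_first}

By \eqref{eq_Taylor}, the constants of Theorem \ref{Theorem_expansion} are
$$
 A=4c_4^2+c_5,\qquad B=2c_4^2+c_5-\tfrac1{24}.
$$
We have to show that the determinant in \eqref{eq_derivative} equals $F+\eps^2(As^2F'+BF'')$ modulo
$\eps^3$. Its Fredholm series converges locally uniformly in $\eps$, so we may work term by term. All
identities in this subsection are between formal power series in $\eps$, modulo $\eps^3$.

Put $C_\theta(t)=t^{-1}+\eps^2\theta t$ and
\begin{multline*}
 D_p(\Psi;\theta,\theta')=\frac{(-1)^p}{(p!)^2(2\pi\ii)^{2p}}\int
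 \det\bigl[C_\theta(w'_j-w_i)\bigr]_{i,j=1}^p\det\bigl[C_{\theta'}(w'_j-w_i)\bigr]_{i,j=1}^p\\
 \times\prod_{i=1}^pe^{\Psi(w_i)-\Psi(w'_i)}\,dw_i\,dw'_i ,
\end{multline*}
where $w_i\in-1+\ii\R$ and $w'_i\in1+\ii\R$. This is symmetric in $\theta,\theta'$.

In the $p$th term of the Fredholm series, insert the contour integrals for the $K_n$ and integrate
over $(s,\infty)^p$. This produces the factor $\prod_ie^{s(w_i-w'_i)}/(w'_i-w_i)$. Antisymmetrizing
in the $w'_i$ replaces $\prod_i(w'_i-w_i)^{-1}$ by $\frac1{p!}\det[C_0(w'_j-w_i)]$. So the $p$th term
equals
$$
 D_p\bigl(\Psi;-\tfrac1{24},0\bigr),\qquad \Psi(w)=sw-\frac{w^3}3+\eps c_4w^4+\eps^2c_5w^5 .
$$

We remove the quartic and quintic terms by the substitution
$$
 \phi(w)=w+\eps c_4(w^2+s)+\eps^2\bigl((3c_4^2+c_5)w^3+(5c_4^2+c_5)sw\bigr).
$$
Direct expansion gives
\begin{gather*}
 \Psi(\phi(w))=\eps c_4s^2+\widetilde\Psi(w),\qquad
 \widetilde\Psi(w)=(s+\eps^2As^2)\,w-\frac{w^3}3,\\
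 \sqrt{\phi'(w)\phi'(w')}\;C_\theta\bigl(\phi(w')-\phi(w)\bigr)=C_{\theta+\theta_0}(w'-w),\qquad
 \theta_0=c_4^2+\frac{c_5}2 .
\end{gather*}
The substitution can be made in each variable without moving the contours. Indeed, for an integrand
$g$,
$$
 g(\phi(w))\phi'(w)-g(w)=\frac d{dw}\sum_{d\ge1}\frac{(\phi(w)-w)^d}{d!}\,g^{(d-1)}(w),
$$
and at each order in $\eps$ this is the derivative of a function with Gaussian decay along the
contour. Sharing the Jacobians equally between the two determinants, we obtain
$$
 D_p\bigl(\Psi;-\tfrac1{24},0\bigr)=D_p\bigl(\widetilde\Psi;\theta_0-\tfrac1{24},\theta_0\bigr).
$$

The right side differs from the $p$th Fredholm term of $F(s)$ by three perturbations of order
$\eps^2$, whose effects add. After summation over $p$, the shift of $s$ contributes
$\eps^2As^2F'(s)$.

By the computation that introduced $D_p$, the perturbation by $\theta$ alone replaces $K_0$ by
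$K_0+\eps^2\theta\ddot K_0$, where $\ddot K_0=(\partial_\xi+\partial_\eta)^2K_0$. To find its effect,
note that
$$
 F(s+t)=\det(1-K_0^t)_{L^2(s,\infty)},\qquad
 K_0^t=K_0-t\,\mathrm{Ai}\otimes\mathrm{Ai}+\frac{t^2}2\ddot K_0+O(t^3).
$$
A determinant is affine along a rank one direction, so the $t^2$ term of $F(s+t)$ comes from
$\ddot K_0$ alone. Thus the derivative of $K\mapsto\det(1-K)$ at $K_0$ in the direction $\ddot K_0$ is
$F''(s)$, and the perturbation contributes $\eps^2\theta F''(s)$. By symmetry, the same holds for
$\theta'$.

The total is $\eps^2\bigl(As^2F'+(2\theta_0-\frac1{24})F''\bigr)$, and $2\theta_0-\frac1{24}=B$. This
completes the proof of Proposition \ref{Proposition_p}.\qed

\subsection{A tail estimate}

The values of $k$ not covered by Theorem \ref{Theorem_asymptotics} are handled by the following
lemma.

\begin{lemma}\label{Lemma_tail}
If $\Lambda$ is large and $-\frac19\ln\Lambda\le s_k\le0$, then
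$\PP(H\ge k)\le C\exp(-c|s_k|^{3/2})$.
\end{lemma}

\begin{proof}
Take $\zeta=-(1-\tau)\tau^{-k}$ in \eqref{eq_Borodin}. Since
\begin{equation}\label{eq_qexp}
 (-z;\tau)_\infty\le e^{z/(1-\tau)},\qquad z\ge0,
\end{equation}
the left side is at least $e^{-1}\PP(H\ge k)$. On the right, all factors lie in $[0,1]$. By
\eqref{eq_a1}, those with $l\le k-\fa_1$, or equivalently $\xi_l\ge s_k$, are at most $\frac12$. So
\eqref{eq_positivity} gives
$$
 \PP(H\ge k)\le\exp\Bigl(1-\frac12\sum_{l:\ \xi_l\ge s_k}\KK(l,l)\Bigr).
$$
The function $K_0(\eta,\eta)$ is decreasing. By Proposition \ref{Proposition_kernel_expansion} the
sum is therefore at least
$\int_{s_k+h}^\infty K_0(\eta,\eta)\,d\eta-Che^{-2s_k}\ge c|s_k|^{3/2}-C$.
\end{proof}

\section{Proofs of Theorems \ref{Theorem_local}, \ref{Theorem_expansion},
\ref{Theorem_criterion} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{Theorem_expansion}]
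For $\Lambda\ge1$ we have $h\le1$, $|h^ng_n|\le C\omega$ and $h\sum_k\omega(s_k)\le C$. So the left
side of \eqref{eq_main} is bounded, and we may assume that $\Lambda$ is large.

Let $k_0$ be the smallest integer with $s_{k_0}<-\frac1{10}\ln\Lambda$. By Theorem
\ref{Theorem_asymptotics}, the terms with $k<k_0$ add up to at most $C\Lambda^{-N}$. By Lemma
\ref{Lemma_tail}, the others add up to at most
$$
 \PP(H\ge k_0)+Ch\sum_{k\ge k_0}e^{10Ns_k}\le Ce^{-c(\ln\Lambda)^{3/2}}+C\Lambda^{-N}
 \le C\Lambda^{-N}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_local}]
The first bound is \eqref{eq_main} with $N=2$. The second follows from the first and from the
midpoint rule $h\sum_{l\ge k}F'(s_l)=F(s_k+h/2)+O(h^2\int|F'''|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_criterion}]
The random variable in the theorem is $s_H$. If $\Lambda\to\infty$, then $\sigma\to\infty$, and the
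convergence follows from Theorem \ref{Theorem_local}.

Conversely, suppose that $s_H$ converges in distribution to a variable $S$ with law $F$, while
$\Lambda$ stays bounded along a subsequence. The variable $s_H$ lives on a lattice of mesh $1/\sigma$
and $F$ is continuous, so $\sigma\to\infty$. Along a further subsequence, $\tau\to1$ and
$\sigma\ln\tau^{-1}\to\Lambda_0\in[0,\infty)$.

We need the asymptotics of $k_*=\min X$. Fix $\kappa,x,y$ with $\sigma>1$ for the moment, and let
$\tau\to0$, that is, take $b_1=(1-\kappa)/(1-\tau\kappa)$ and $b_2=\tau b_1$. Then $\chi\to0$ in
probability, and $\pp(k)\to\PP(k_*=k)$ by \eqref{eq_p_def}. Theorems \ref{Theorem_convolution} and
\ref{Theorem_local} give
$$
 |\PP(k_*\ge k)-F(\xi_k+h/2)|\le C\sigma^{-2}.
$$
The law of $X$ does not depend on $\tau$. So along our subsequence $\xi_{k_*}$ also converges in
distribution to $S$.

Take $\zeta=-z\tau^{1/2-\HH}$ with $z>0$ in \eqref{eq_Borodin}. Use \eqref{eq_qexp} and
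\eqref{eq_a1} on the left, and keep only the factor $l=k_*$ on the right. For $\tau$ close to $1$
this gives
$$
 \EE\exp\bigl(-\tfrac34z\,\tau^{-\sigma s_H}\bigr)\le\EE\,\frac1{1+z\,\tau^{-\sigma\xi_{k_*}}}.
$$
In the limit, $\EE\exp(-\frac34ze^{\Lambda_0S})\le\EE(1+ze^{\Lambda_0S})^{-1}$. Subtract both sides
from $1$, divide by $z$ and let $z\to0$. We get $\EE e^{\Lambda_0S}\le\frac34\EE e^{\Lambda_0S}$. This
is impossible, since $F$ has finite exponential moments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary_moments}]
Here $\Lambda\asymp\sigma\asymp y^{1/3}$, and $|s_H|=O(\sigma^2)$ because $0\le H\le x$. Apply
\eqref{eq_main} with $N=8$. By the Euler--Maclaurin formula and the bounds on $g_n^{(d)}$, the sum
$h\sum_ks_k^rg_n(s_k)$ differs from $\int s^rg_n$ by $O(h^4)$. Hence, for $r=1,2$,
$$
 \EE s_H^r=\int s^r\,(g_0+h^2g_2+h^3g_3)\,ds+O(h^4).
$$
Integration by parts gives
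$$
 \int sg_2=-AM_2,\qquad \int s^2g_2=\fa_2+2B-2AM_3,\qquad \int sg_3=\int s^2g_3=0 .
$$
Now substitute $H=\HH+\fa_1-\frac12-\sigma s_H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary_ASEP}]
Take $b_1=\eps q$, $b_2=\eps p$, $y=\lfloor t/\eps\rfloor$ and $x=y+r$. Aggarwal \cite[Corollary
4]{A_ASEP} proved that as $\eps\to0$ the height $H(x,y)$ converges in distribution to the number of
ASEP particles in $(-\infty,r]$ at time $t$. Since $(1-\kappa)y\to T$, the point $(x,y)$ is in the
liquid region for small $\eps$, and $\alpha,\beta,\HH,\sigma$ converge to the values in the statement.
The $g_n$ are continuous in $(s,\alpha,\beta)$, and the constants in our bounds do not depend on
$\eps$. For $\Lambda>1$ the estimates therefore pass to the limit by Fatou's lemma. For $\Lambda=1$
they hold because their left sides are bounded.
\end{proof}

\end{document}
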